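\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathcal D_4}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\,\mathrm d}

\title[Theta minimization beyond lattices]
{On minima of theta and Epstein zeta functions in dimension four beyond lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\Theta(\alpha,X)$ be the Gaussian energy per point of a configuration
$X\subset\R^4$ of density one, and let $\D=2^{-1/4}D_4$. Luo and Wei proved that
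\[
 \Theta(\alpha,X)\ge\Theta(\alpha,\D)\qquad\text{for all }\alpha>0
\]
when $X$ is a lattice. We extend this inequality, at every scale, to three classes,
each containing all lattices: subsets of a lattice which retain at least $9/16$ of its
points; sets in which at least $5/8$ of the points form a lattice; and sets symmetric
about each of their points. In the first two classes the lattice is arbitrary, and the
missing or additional points need not be periodic. The same comparison follows for
Riesz energies. We also prove the inequality for all unions of two or three lattice
translates when $\alpha$ is small, and of two translates when $\alpha$ is large.
Optimality of $\D$ among all configurations remains open.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main results and background}
For a locally finite set $X\subset\R^4$, put $X_R=\{x\in X:|x|\le R\}$, and let $V_R$
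be the volume of a ball of radius $R$. We call $X$ a configuration of density $z>0$ if
$|X_R|/V_R\to z$. For $\alpha>0$ and $s>2$, define
\begin{align*}
 \Theta(\alpha,X)&=\liminf_{R\to\infty}\frac1{|X_R|}
   \sum_{x,y\in X_R}e^{-\pi\alpha|x-y|^2},\\
 E(X,s)&=\liminf_{R\to\infty}\frac1{|X_R|}
   \sum_{x,y\in X_R,\ x\ne y}|x-y|^{-2s}.
\end{align*}
When $X$ is a lattice, these are its theta and Epstein zeta functions. Let $D_4$
consist of the vectors of $\Z^4$ with even coordinate sum, so that $\D=2^{-1/4}D_4$
has density one.

Luo and Wei~\cite{LW} proved that $\D$ is the unique minimizer of
$\Theta(\alpha,\cdot)$ among lattices of density one, for every $\alpha>0$.
Our first result enlarges the class of competitors. Each of its three cases contains
their theorem.

\begin{theorem}[Minima of theta among configurations]\label{thm:main}
Let $X\subset\R^4$ have density one, and assume one of the following:
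\begin{enumerate}
\item[(a)] $X\subset L$ for some lattice $L$ with $\covol(L)\ge9/16$;
\item[(b)] $X\supset L$ for some lattice $L$ with $\covol(L)\le8/5$;
\item[(c)] $X$ is antipodal, that is, $2x-X=X$ for every $x\in X$.
\end{enumerate}
Then
\begin{equation}\label{eq:main}
 \Theta(\alpha,X)\ge\Theta(\alpha,\D)
\end{equation}
for every $\alpha>0$. In cases \textup{(a)} and \textup{(b)}, the difference of the
two sides is at least $c_\alpha|\covol(L)-1|$, where $c_\alpha>0$ depends only on
$\alpha$, and equality in \eqref{eq:main} forces $L$ to be isometric to $\D$.
In case \textup{(c)}, equality forces $X$ to be congruent to $\D$.
\end{theorem}

Case (a) allows any pattern of vacancies, and case (b) allows interstitial points in
any positions. Case (c) covers the periodic sets obtained from any binary code of
length four, linear or not, with any choice of metric. The proof of (a) rests on the
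following inequality.

\begin{theorem}[A weighted two-coset inequality]\label{thm:weighted}
Let $0\le u\le7/9$, let $L\subset\R^4$ be a lattice of covolume $1+u$, and let
$x\in\R^4$. For every $\alpha>0$,
\begin{equation}\label{eq:weighted}
 \sum_{v\in L}e^{-\pi\alpha|v|^2}+u\sum_{v\in L}e^{-\pi\alpha|v+x|^2}
 \ge\Theta(\alpha,\D),
\end{equation}
with strict inequality if $u>0$. For each $u>1$, the assertion is false.
\end{theorem}

The case $u=0$ is the theorem of~\cite{LW}. The case $u=1$ would say that $\D$ is
optimal among all unions of two lattice translates. We reach this endpoint outside a
compact interval of scales.

\begin{theorem}[Two and three cosets at extreme scales]\label{thm:extreme}
There are absolute constants $0<\alpha_0<\alpha_1$ with the following property.
Let $X\subset\R^4$ have density one and be a disjoint union of $m$ translates of a
lattice. Then \eqref{eq:main} holds if $m\in\{2,3\}$ and $\alpha\le\alpha_0$, and also
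if $m=2$ and $\alpha\ge\alpha_1$. In these ranges, equality forces $X$ to be
congruent to $\D$.
\end{theorem}

Since Theorem~\ref{thm:main} holds at every scale, it passes to power laws.

\begin{theorem}[Minima of Epstein zeta among configurations]\label{thm:Epstein}
If $X$ is as in Theorem~\ref{thm:main}, then $E(X,s)\ge E(\D,s)$ for every $s>2$.
Equality has the same consequences as in that theorem.
\end{theorem}

The lattice statement was conjectured by Sarnak--Str\"ombergsson~\cite{SS}, who proved
its local version. For general configurations, Torquato--Stillinger~\cite{TS}
predicted that $D_4$ is the Gaussian ground state at low and high density, and the
simulations of Cohn--Kumar--Sch\"urmann~\cite{CKS} found $D_4$ at all densities. One
therefore expects \eqref{eq:main} for every $X$, that is, universal optimality in the
sense of Cohn--Kumar~\cite{CK}. Optimality among lattices does not imply this in
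general. In dimensions five and seven, non-lattice sets have lower energy at low
density~\cite{CKsoft}, and in dimension ten Best's packing, which is antipodal, is
denser than all known lattice packings~\cite{CS}.

Linear programming proves universal optimality in dimensions eight and
twenty-four~\cite{CKMRV}, and a recent preprint treats the plane~\cite{OAI}. In
dimension four it leaves a gap: at $\alpha=1$ the numerically optimized bound is
$1.27956\ldots$, whereas $\Theta(1,\D)=1.28576\ldots$; see~\cite{CdCI}.
Earlier work on non-lattice competitors includes the local analysis of
Coulangeon--Sch\"urmann~\cite{CoS}, the layered families of
B\'etermin--Petrache~\cite{BP}, who also consider the functional in
\eqref{eq:weighted}, and B\'etermin's study of prescribed periodic arrays of
defects~\cite{Bet}. The packing problem for two translates in $\R^4$ was solved by
Woods~\cite{Woods}; see also Andreanov--Kallus~\cite{AK}. We know of no earlier proof
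of \eqref{eq:main} at all scales for a class properly containing the lattices.

Our results fall short of the conjecture. We do not prove \eqref{eq:weighted} for
$7/9<u\le1$ at intermediate scales, and the constants $\alpha_0,\alpha_1$ come from
compactness. Two simple observations show what further progress would involve.
Replacing $8/5$ by an integer $m$ in (b) would cover all unions of $m$ lattice
translates. Allowing deletions and insertions together, in any fixed positive
proportion, would give the conjecture for all periodic sets, because a better periodic
set could be substituted for $\D$ inside a narrow cone.

\subsection{Lattices, densities, and quoted results}
Dilation by $\sqrt\alpha$ turns scale $\alpha$ and density one into scale one and
density $z=\alpha^{-2}$. In Sections~\ref{sec:chord}--\ref{sec:antipodal} we therefore
fix the scale and vary the density. Put
\[
 g(x)=e^{-\pi|x|^2},\qquad \Theta(X)=\Theta(1,X),\qquad
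 \theta_L(x)=\sum_{v\in L}g(v+x),
\]
and let $U(z)=\Theta(z^{-1/2},\D)$. The aim is to show that $\Theta(X)\ge U(z)$ when
$X$ has density $z$.

We write $\widehat h(\xi)=\int h(x)e^{-2\pi ix\cdot\xi}\dd x$, so that $\widehat g=g$.
If $L$ has density $a$ and dual lattice $L^*$, Poisson summation reads
\begin{equation}\label{eq:poisson}
 \sum_{v\in L}g(v)e^{2\pi iv\cdot\xi}=a\,\theta_{L^*}(\xi).
\end{equation}
Since $\D$ is isometric to its dual, $U(z)=zU(1/z)$.

We quote two analytic results. The first is the theorem of
Luo--Wei~\cite[Theorem~1.1]{LW}, whose proof is computer-assisted: for every lattice
$L\subset\R^4$ of density $a$,
\begin{equation}\label{eq:LW}
 \theta_L(0)\ge U(a),\qquad\text{with equality only if $L$ is similar to $D_4$.}
\end{equation}
For the second, call $h:\R^4\to\R$ \emph{admissible} if it is even, continuous and
integrable, with $h\le g$ and $\widehat h\ge0$. Then $\widehat h$ is integrable and
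$h$ is positive definite. Let $\lambda_1<\lambda_2<\cdots$ be the positive zeros of
the Bessel function $J_2$. For every $z>0$,
Cohn--de~Courcy-Ireland~\cite[Theorem~1.4 and Section~4]{CdCI} construct an admissible
$h$ with
\begin{equation}\label{eq:Bessel}
 z\widehat h(0)-h(0)=\sum_{j\ge1}\frac{\lambda_j^2}{8J_1(\lambda_j)^2}
   \exp\Bigl(-\frac{\lambda_j^2}{4\sqrt{2z}}\Bigr).
\end{equation}

The \emph{minimum} of a lattice is its least nonzero squared length, and its
determinant is its squared covolume. A lattice of rank $n\in\{3,4\}$ and minimum at
least one has determinant at least $\Delta_n$, where
\begin{equation}\label{eq:Hermite}
 \Delta_3=\tfrac12,\qquad\Delta_4=\tfrac14.
\end{equation}
Equality holds only for the face-centred cubic lattice and for $2^{-1/2}D_4$,
respectively (Gauss and Korkine--Zolotarev; see~\cite{CS}).

\subsection{Outline of the proof}
The function $U$ is strictly convex. Suppose that the pair sum of $X$ splits into
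parts, each of which behaves like a configuration of a different density. Convexity
then yields a gain over $U(z)$. We bound lattice parts by \eqref{eq:LW}, with no loss,
and the other parts by linear programming, with a small loss.
Section~\ref{sec:chord} shows that the gain exceeds the loss once the densities are
sufficiently far apart. This reduces to four inequalities in one variable, which are
checked in Appendix~\ref{app}.

Section~\ref{sec:defects} constructs the splittings for vacancies and interstitial
points, and Section~\ref{sec:antipodal} does so for antipodal sets.
In Section~\ref{sec:extreme}, a sequence of counterexamples at extreme scales is shown
to converge to $\D$ and is then excluded by a second-order estimate.
Section~\ref{sec:mixtures} integrates over the scale.

\section{A chord estimate}\label{sec:chord}
In this section, we compare $U$ with the linear programming bound
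\[
 B(z)=\sup\bigl\{1-h(0)+z\widehat h(0):h\text{ admissible}\bigr\}.
\]
Although $B\le U$, all sufficiently long chords of $B$ pass above $U$.

\begin{theorem}[Chord estimate]\label{thm:chord}
There is a continuous function $\gamma>0$ on $(0,\infty)$ with the following property.
Let $z=w_1z_1+w_2z_2$, where $w_i,z_i>0$ and $w_1+w_2=1$. Suppose that
\[
 z_1\le\tfrac9{16}z,\quad z_2\ge\tfrac98z,\qquad\text{or that}\qquad
 z_1\le\tfrac58z,\quad z_2\ge\tfrac54z.
\]
Then $w_1B(z_1)+w_2B(z_2)\ge U(z)+\gamma(z)$.
\end{theorem}

\begin{lemma}[Convexity in the density]\label{lem:convex}
The function $U$ is strictly convex on $(0,\infty)$.
\end{lemma}
\begin{proof}
With $t_v=\pi|v|^2/\sqrt z$, differentiation gives
\[
 U''(z)=\frac1{4z^2}\sum_{v\in\D}t_v(t_v-3)e^{-t_v}.
\]
For $z\le1$ and $v\ne0$ we have $t_v\ge\pi\sqrt2>3$, so $U''(z)>0$.
For $z\ge1$, use $U''(z)=z^{-3}U''(1/z)$.
\end{proof}

The next lemma is the Cohn--Kumar bound~\cite{CK} with weights. The proof follows
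\cite[Proposition~2.2]{CdCI}.

\begin{lemma}[A weighted linear programming bound]\label{lem:LP}
Let $X$ be locally finite. Let $b_x\ge0$ and $k(x,y)=k(y,x)\ge0$ be such that the
kernel $k(x,y)-b_xb_y$ is positive semidefinite on $X$. Suppose that
\[
 \frac1{V_R}\sum_{x\in X_R}b_x\to m_1>0,\qquad
 \frac1{V_R}\sum_{x\in X_R}k(x,x)\to m_2>0.
\]
Then
\[
 \liminf_{R\to\infty}\frac1{V_R}\sum_{x,y\in X_R}k(x,y)g(x-y)\ge m_2B(m_1^2/m_2).
\]
In particular, $\Theta(X)\ge B(z)$ for every configuration of density $z$.
\end{lemma}
\begin{proof}
Let $h$ be admissible, and let $\sigma$ be $\sum_{x\in X_R}b_x\delta_x$ minus $m_1$
times Lebesgue measure on the ball $|y|\le R+\sqrt R$. The integral of $h(x-y)$ over
this ball is $\widehat h(0)+o(1)$, uniformly for $|x|\le R$, and it is bounded for all
$x$. Expanding $\iint h(x-y)\dd\sigma(x)\dd\sigma(y)\ge0$ therefore gives
\[
 \sum_{x,y\in X_R}b_xb_yh(x-y)\ge\bigl(m_1^2\widehat h(0)+o(1)\bigr)V_R.
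\]
By the Schur product theorem, the same bound holds with $k(x,y)$ in place of $b_xb_y$.
All terms of $\sum k(x,y)(g-h)(x-y)$ are nonnegative, and the diagonal contributes
$(m_2(1-h(0))+o(1))V_R$. Add the two estimates and take the supremum over $h$.
\end{proof}

\begin{lemma}[Properties of the bound]\label{lem:B}
The function $B$ is finite and convex, and
\[
 B(z)=zB(1/z),\qquad B(z)\ge1+28.57\,e^{-4.6625/\sqrt z}.
\]
\end{lemma}
\begin{proof}
It is a supremum of affine functions, and $B\le U$ by Lemma~\ref{lem:LP}.
The duality $h\mapsto g-\widehat h$ of Cohn--Miller~\cite{CM} is an involution of the
admissible functions. It sends $1-h(0)+z\widehat h(0)$ to
$z(1-h(0)+z^{-1}\widehat h(0))$, which proves the identity.
The values $\lambda_1=5.13562$ and $|J_1(\lambda_1)|=|J_2'(\lambda_1)|=0.33967$ are
correct to five decimals~\cite[Table~9.5]{AS}. They give
\[
 \frac{\lambda_1^2}{8J_1(\lambda_1)^2}>28.57,\qquad
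 \frac{\lambda_1^2}{4\sqrt2}<4.6625.
\]
Now keep only the first term of \eqref{eq:Bessel}.
\end{proof}

\begin{lemma}[Four scalar inequalities]\label{lem:scalar}
Let $(r_1,r_2)$ be one of
\[
 (\tfrac9{16},\tfrac98),\qquad(\tfrac89,\tfrac{16}9),\qquad
 (\tfrac58,\tfrac54),\qquad(\tfrac45,\tfrac85),
\]
and let $w_1+w_2=w_1r_1+w_2r_2=1$. For every $\alpha\ge1$,
\[
 1+28.57\sum_{i=1}^2w_ie^{-4.6625\,\alpha/\sqrt{r_i}}>\Theta(\alpha,\D).
\]
\end{lemma}
This is proved in Appendix~\ref{app}.

\begin{proof}[Proof of Theorem~\ref{thm:chord}]
Enlarging an interval does not lower the chord of a convex function. Hence we may take
$z_i=r_iz$, with $(r_1,r_2)=(9/16,9/8)$ or $(5/8,5/4)$. Let $\gamma(z)$ be the smaller
of the two differences $\sum_iw_iB(r_iz)-U(z)$. It is continuous, and it is positive
for $z\le1$ by Lemmas~\ref{lem:B} and~\ref{lem:scalar}. For $z\ge1$, write
\[
 \sum_iw_iB(r_iz)-U(z)=z\Bigl(\sum_iw_ir_iB(r_i^{-1}z^{-1})-U(z^{-1})\Bigr).
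\]
The pair $(r_2^{-1},r_1^{-1})$ also occurs in Lemma~\ref{lem:scalar}, with weights
$(w_2r_2,w_1r_1)$. The right-hand side is therefore positive.
\end{proof}

\section{Vacancies and interstitial points}\label{sec:defects}
In this section, we prove Theorem~\ref{thm:weighted} and cases (a) and (b) of
Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
After dilation, it suffices to show that every lattice $L$ of density $a$ satisfies
\begin{equation}\label{eq:wnorm}
 \theta_L(0)+u\theta_L(x)\ge U((1+u)a)+u\gamma(16a/9),\qquad0\le u\le7/9.
\end{equation}
Lemma~\ref{lem:LP}, applied to $L$ and to $L\cup(L+x)$, gives
\begin{equation}\label{eq:two}
 \theta_L(0)\ge B(a),\qquad\theta_L(0)+\theta_L(x)\ge B(2a);
\end{equation}
for $x\in L$ the second bound follows by continuity. Theorem~\ref{thm:chord} with
$z=16a/9$ yields
\[
 \theta_L(0)+\tfrac79\theta_L(x)\ge\tfrac29B(a)+\tfrac79B(2a)
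 \ge U(16a/9)+\gamma(16a/9).
\]
The function $u\mapsto\theta_L(0)+u\theta_L(x)-U((1+u)a)$ is concave by
Lemma~\ref{lem:convex}, and it is nonnegative at $u=0$ by \eqref{eq:LW}.
This proves \eqref{eq:wnorm}.

For $u>1$, take $L=a^{-1/4}\Z^4$ and let $x$ be the centre of a cubic cell.
As $a\to\infty$, Poisson summation gives
\[
 \theta_L(0)+u\theta_L(x)
 =a\bigl(1+u+8(1-u)e^{-\pi\sqrt a}+O(e^{-2\pi\sqrt a})\bigr).
\]
For large $a$ this is less than $(1+u)a$, whereas $U(z)=zU(1/z)>z$ for all $z$.
\end{proof}

For vacancies, we bound the fluctuation of the occupation numbers by the lowest
Fourier mode, as in the method of Luttinger--Tisza~\cite{LT}. The result is the
left-hand side of \eqref{eq:wnorm} for the dual lattice.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(a)}]
After dilation, $L$ has density $a$ and $X$ has density $z=pa$, where
$p\in[9/16,1]$ is the original covolume of $L$. Put $u=(1-p)/p\le7/9$, and choose
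$\xi$ minimizing $\theta_{L^*}$. By \eqref{eq:poisson} and Parseval's identity on
$\R^4/L^*$, every finitely supported real function $f$ on $L$ satisfies
\[
 \sum_{x,y}f(x)f(y)g(x-y)\ge a\,\theta_{L^*}(\xi)\sum_xf(x)^2.
\]
Take $f=\one_{X_R}-p\one_{L_R}$. Then
\[
 \sum_x f(x)=o(V_R),\qquad\sum_xf(x)^2=\bigl(p(1-p)a+o(1)\bigr)V_R.
\]
The sum $\sum_{y\in L_R}g(x-y)$ is bounded, and it equals $\theta_L(0)+o(1)$ uniformly
for $x\in L_{R-\sqrt R}$. Thus the cross term between $f$ and $p\one_{L_R}$ is
$o(V_R)$, and
\[
 \sum_{x,y\in X_R}g(x-y)\ge
 \bigl(p^2a\,\theta_L(0)+p(1-p)a^2\theta_{L^*}(\xi)+o(1)\bigr)V_R.
\]
Now $\theta_L(0)=a\theta_{L^*}(0)$, the density of $L^*$ is $1/a$, and $(1+u)/a=1/z$.
Dividing by $zV_R$ and applying \eqref{eq:wnorm} to $L^*$, we obtain
\[
 \Theta(X)\ge z\bigl(\theta_{L^*}(0)+u\theta_{L^*}(\xi)\bigr)
 \ge U(z)+zu\,\gamma\bigl(16/(9a)\bigr).
\]
Here $u\ge1-p$, and $a$ lies in the compact interval $[z,16z/9]$. This gives the
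quantitative bound. Equality in \eqref{eq:main} forces $u=0$, and then \eqref{eq:LW}
identifies $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(b)}]
After dilation, $L$ has density $a$, the set $Y=X\setminus L$ has density $ua$, and
$z=(1+u)a$. Here $1+u\in[1,8/5]$ is the original covolume of $L$.
If $u=0$, then $\Theta(X)\ge\theta_L(0)$, and \eqref{eq:LW} gives both the inequality
and the equality statement. Assume $u>0$, and let $x$ minimize $\theta_L$.

Fix $\lambda\in[0,1]$, and put $b=\lambda$ on $L$ and $b=1$ on $Y$. Split the weight
of each pair $(v,v')$ as $1=b_vb_{v'}+(1-b_vb_{v'})$. Lemma~\ref{lem:LP} bounds the
first part, with $m_1=(\lambda+u)a$ and $m_2=(\lambda^2+u)a$. In the second part,
pairs within $L$ have weight $1-\lambda^2$ and mixed pairs have weight $1-\lambda$.
Each $y\in Y_{R-\sqrt R}$ satisfies $\sum_{v\in L_R}g(y-v)\ge\theta_L(x)-o(1)$,
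uniformly in $y$. Therefore
\begin{multline}\label{eq:split}
 (1+u)\Theta(X)\ge(1-\lambda^2)\theta_L(0)+2u(1-\lambda)\theta_L(x)\\
 +(\lambda^2+u)\,B\Bigl(\frac{(\lambda+u)^2}{\lambda^2+u}\,a\Bigr).
\end{multline}

For $u\le1/2$, take $\lambda=0$ and put $z'=(4+u)a/3$. Then $ua\le z'/3$ and
$2a\ge4z'/3$. By \eqref{eq:LW}, \eqref{eq:two}, Theorem~\ref{thm:chord} and
Lemma~\ref{lem:convex},
\begin{align*}
 (1+u)\Theta(X)&\ge(1-2u)U(a)+2uB(2a)+uB(ua)\\
 &\ge(1-2u)U(a)+3uU(z')+3u\gamma(z')\\
 &\ge(1+u)U(z)+3u\gamma(z').
\end{align*}
The last step uses $(1-2u)a+3uz'=(1+u)z$. The point $z'$ lies in $[z,4z/3]$, so the
gap is at least $c_\alpha u$.

For $1/2\le u\le3/5$, take $\lambda=2u-1$. The first two coefficients in
\eqref{eq:split} both equal $4u(1-u)$. Hence, by \eqref{eq:two},
\[
 \Theta(X)\ge\frac{4u^2-3u+1}{1+u}B(z_1)+\frac{4u(1-u)}{1+u}B(2a),\qquad
 z_1=\frac{(3u-1)^2a}{4u^2-3u+1}.
\]
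The two weights sum to one, and the weighted mean of $z_1$ and $2a$ is $z$.
We have $2a\ge5z/4$. The condition $z_1\le5z/8$ is equivalent to
\[
 (5u-3)(4u^2-11u+1)\ge0,
\]
and both factors are nonpositive on $[1/2,3/5]$. Theorem~\ref{thm:chord} gives
$\Theta(X)\ge U(z)+\gamma(z)$.
\end{proof}

\section{Antipodal configurations}\label{sec:antipodal}
In this section, we prove case (c). With one exception, the pair sum of an antipodal
set in $\R^4$ is an average of lattice sums; the exception is covered by the chord
estimate. The following lemma is used for the equality case and again in
Section~\ref{sec:extreme}.

\begin{lemma}[Short vectors in a coset]\label{lem:generate}
For $c\in\R^4\setminus D_4$, the vectors of $D_4+c$ of squared length less than $2$
generate the group $D_4+\Z c$.
\end{lemma}
\begin{proof}
Take $c$ shortest in its coset. After a signed permutation,
$c_1\ge\cdots\ge c_4\ge0$, $c_1>0$ and $c_1+c_2\le1$. Then
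\[
 |c|^2\le c_1^2+3c_2^2\le(c_1+c_2)^2\le c_1+c_2\le1.
\]
A root $r$ satisfies $|c-r|^2<2$ exactly when $2c\cdot r>|c|^2$, so it suffices to
find a basis of $D_4$ made of such roots. The roots $e_1+e_2$, $e_1+e_3$, $e_1+e_4$
form a basis together with either $e_1-e_4$ or $e_2+e_3$. The first three, and at
least one of the last two, satisfy $2c\cdot r\ge c_1+c_2$. This settles the matter
unless $|c|^2=c_1+c_2$. In that case $c=(1,0,0,0)$ or $c=\frac12(1,1,1,1)$, and one of
the two bases has $2c\cdot r=2>|c|^2$ for all its members.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(c)}]
We first recall the structure of antipodal sets, due to Dolbilin and Magazinov;
see~\cite{Dol}. Translate $X$ so that $0\in X$, and let $M$ be the group generated by
$X$. The reflections in $x$ and $0$ compose to translation by $2x$, so $X+2M=X$.
Since $2M\subset X\subset M$ and $X$ has density $z>0$, the group $M$ is a lattice.
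Thus $X$ is the preimage of a set $C\subset G=M/2M\cong\F_2^4$ which contains $0$ and
spans $G$. In particular, $|C|\ge5$. For $c\in G$, put
\[
 t(c)=\sum_{v\in c}g(v),\qquad n(c)=|C\cap(C+c)|.
\]
Then $\Theta(X)=|C|^{-1}\sum_cn(c)t(c)$.

Suppose that $n/|C|=\sum_Hw_H\one_H$ for some subspaces $H$ and weights $w_H>0$.
Evaluation at $0$ gives $\sum w_H=1$, and summation over $G$ gives $\sum w_H|H|=|C|$.
The preimage $M_H$ of $H$ is a lattice of density $z|H|/|C|$. By \eqref{eq:LW} and
Lemma~\ref{lem:convex},
\begin{equation}\label{eq:mix}
 \Theta(X)=\sum_Hw_H\theta_{M_H}(0)\ge\sum_Hw_HU\bigl(z|H|/|C|\bigr)\ge U(z).
\end{equation}
We construct such a decomposition whenever $|C|\ge6$.

For a character $\chi$ of $G$, put $p_\chi=\frac1{16}\bigl(\sum_{c\in C}\chi(c)\bigr)^2$.
Then $n=\sum_\chi p_\chi\chi$ and $\sum_\chi p_\chi=|C|$.
Substituting $\chi=2\cdot\one_{\ker\chi}-1$ gives
\[
 n=\Bigl(\frac{|C|^2}8-|C|\Bigr)\one_G+2\sum_{\chi\ne1}p_\chi\one_{\ker\chi},
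\]
which settles $|C|\ge8$.

For $|C|=6,7$, identify $G$ affinely with the words of odd weight in $\F_2^5$, in such
a way that $C$ contains the five words of weight one. Denote words by their supports.
Up to permutation, the remaining part of $C$ is one of the following. In each case
we are free to translate $C$, since this does not change $n$.
\begin{itemize}
\item $\{12345\}$. The fifteen differences are distinct, so
$n=2\cdot\one_G+4\cdot\one_{\{0\}}$.
\item $\{123\}$. Here $C=H\cup\{p,q\}$, with $\dim H=2$ and $p,q$ independent modulo
$H$. Thus
\[
 n=2\bigl(\one_{\langle H,p\rangle}+\one_{\langle H,q\rangle}
   +\one_{\langle p+q\rangle}\bigr).
\]
\item $\{123,145\}$ or $\{123,12345\}$. Here $C=H_1\cup H_2$ for two complementary
planes, and
\[
 n=2(\one_G+\one_{H_1}+\one_{H_2})+\one_{\{0\}}.
\]
\item $\{123,124\}$. Here $C=(K\setminus\ell)\cup\{p\}$, where $\ell\subset K$ are
subspaces of dimensions one and three, and $p\notin K$. Let $K_1,K_2,K_3$ be the other
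hyperplanes which contain $\ell$ but not $p$. Then
\[
 n=3\cdot\one_K+\one_{K_1}+\one_{K_2}+\one_{K_3}+\one_{\{0\}}.
\]
\end{itemize}

It remains to treat $|C|=5$. Every sum $\sum_{c\in C}\chi(c)$ is odd, so
$p_\chi\ge1/16$. Consequently the nonnegative function
\[
 \omega=\tfrac14(n-\one_{\{0\}})=\tfrac14\sum_\chi\bigl(p_\chi-\tfrac1{16}\bigr)\chi
\]
has nonnegative Fourier coefficients, constant coefficient $3/8$, and $\omega(0)=1$.
Apply Lemma~\ref{lem:LP} to $M$, which has density $16z/5$, with
$k(x,y)=\omega(x-y)$ and $b_x=\sqrt{3/8}$. This gives
$\sum_c\omega(c)t(c)\ge B(6z/5)$. The lattice $2M$ has density $z/5$, so
Theorem~\ref{thm:chord} yields
\[
 \Theta(X)=\tfrac15t(0)+\tfrac45\sum_c\omega(c)t(c)
 \ge\tfrac15B(z/5)+\tfrac45B(6z/5)>U(z).
\]

Finally, equality in \eqref{eq:mix} requires every $M_H$ to be similar to $D_4$, with
$|H|=|C|$. Hence $|C|$ is $8$ or $16$. Suppose that $|C|=8$. By
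Lemma~\ref{lem:generate}, $M$ is generated by vectors shorter than the common minimal
length of the lattices $M_H$. The character defining each $M_H$ equals $-1$ on all
these generators, so only one $H$ occurs. Then $n$ is supported on $H$, although $C$
spans $G$. This is a contradiction. Therefore $|C|=16$, and $X=M$ is similar to $D_4$.
\end{proof}

\section{Periodic configurations at extreme scales}\label{sec:extreme}
In this section, we prove Theorem~\ref{thm:extreme}. In each range, we suppose that
there is a sequence of configurations $X$, none congruent to $\D$, with
$\Theta(\alpha,X)\le\Theta(\alpha,\D)$ and with $\alpha\to0$ or $\alpha\to\infty$.
We omit the index and pass to subsequences freely. The positive constants $c,C$ do not
depend on the index.

\begin{proof}[Proof of Theorem~\ref{thm:extreme} for small $\alpha$]
Write $X=\bigcup_{j=0}^{m-1}(L+x_j)$, with $x_0=0$. The lattice $\Lambda'=2^{1/4}L^*$
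has covolume $2/m$, and each $x_j$ defines a unitary character $\chi'_j$ of
$\Lambda'$. Put $\beta=\pi/(\sqrt2\alpha)$. By Poisson summation, our assumption reads
\begin{equation}\label{eq:dualside}
 \sum_{\xi\in\Lambda'}w'(\xi)e^{-\beta|\xi|^2}\le\sum_{\xi\in D_4}e^{-\beta|\xi|^2},
 \qquad w'=\frac1{m^2}\Bigl|\sum_{j=0}^{m-1}\chi'_j\Bigr|^2.
\end{equation}
In particular, $w'(\xi)\le Ce^{-\beta(2-|\xi|^2)}$ for $\xi\ne0$.

By Dirichlet's principle, every $\xi$ has a multiple $l\xi$, $1\le l\le64$, with
$w'(l\xi)\ge1/4$. The minimum of $\Lambda'$ is therefore bounded away from zero.
By Mahler's theorem, $\Lambda'=A\Lambda$ for a fixed lattice $\Lambda$, with
$\det A=1$ and $A\to I$. We regard $\chi'_j$ and $w'$ as functions on $\Lambda$, and
may assume that $\chi'_j\to\chi_j$. Then $\sum_j\chi_j$ vanishes on the finite set
\[
 S=\{\xi\in\Lambda:0<|\xi|^2<2\}.
\]
Since $m\le3$ and $\chi_0=1$, it follows that for $\xi\in S$ the number $\chi_1(\xi)$
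is a primitive $m$th root of unity and $\chi_j(\xi)=\chi_1(\xi)^j$.

A lattice of rank four has a basis attaining its successive minima~\cite{vdW}.
Hence $S$ generates a direct summand of $\Lambda$. Extend $\chi_1$ from this summand
to a character $\chi$ of $\Lambda$ with $\chi^m=1$. The kernel $N$ of $\chi$ has
covolume at most $2$ and minimum at least $2$. By \eqref{eq:Hermite}, $N$ is isometric
to $D_4$ and has index $m$. Lemma~\ref{lem:generate} now shows that $S$ generates
$\Lambda$, so that $\chi_j=\chi^j$ everywhere.

We can thus write $\chi'_j(\xi)=\chi(\xi)^je^{i\xi\cdot y_j}$, where $y_0=0$ and
$\eps^2:=\sum_j|y_j|^2\to0$. On $N$ we have $w'(\xi)\ge1-C\eps^2|\xi|^2$.
For $\xi\in S$, the numbers $\chi(\xi)^j$, $1\le j<m$, are linearly independent over
$\R$. Taylor expansion gives $w'(\xi)\ge c\sum_j(\xi\cdot y_j)^2$, and hence
$\sum_{\xi\in S}w'(\xi)\ge c\eps^2$, because $S$ spans $\R^4$.
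Choose $\delta>0$ with $|\xi|^2\le2-3\delta$ on $S$. Far along the sequence,
\[
 \sum_{\xi\in\Lambda}w'(\xi)e^{-\beta|A\xi|^2}-\sum_{\xi\in N}e^{-\beta|A\xi|^2}
 \ge\eps^2\bigl(ce^{-(2-2\delta)\beta}-Ce^{-(2-\delta)\beta}\bigr),
\]
and the bracket is positive. The lattice $AN$ has covolume $2$. Therefore
\eqref{eq:LW} and \eqref{eq:dualside} force $\eps=0$ and make $AN$ isometric to $D_4$.
Then $X$ is a lattice isometric to $\D$, a contradiction.
\end{proof}

For large $\alpha$ we need the packing theorem of Woods~\cite{Woods} together with its
equality case. We include a proof, based on his device of adding a layer above a hole.

\begin{lemma}[Densest packings by two translates]\label{lem:Woods}
Let $L\subset\R^4$ have covolume one and minimum at least one. If $\dist(x,L)\ge1$,
then $L\cup(L+x)$ is a lattice isometric to $2^{-1/2}D_4$.
\end{lemma}
\begin{proof}
Write $\mu$ for the covering radius. Let $\Gamma$ have rank $n\in\{2,3\}$, minimum at
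least one and determinant $d\le1$, and put $h^2=\Delta_{n+1}/d\ge1/4$.
If $\dist(p,\Gamma)^2\ge1-h^2$, then $\Gamma$ and $(p,h)$ generate a lattice with
minimum at least one and determinant $\Delta_{n+1}$. This is the extremal lattice in
\eqref{eq:Hermite}, which is generated by its minimal vectors. One of these lies in an
odd layer, necessarily at height $\pm h$, so $\dist(p,\Gamma)^2=1-h^2$. Thus
\begin{equation}\label{eq:hole}
 \mu(\Gamma)^2\le1-\Delta_{n+1}/d.
\end{equation}
If $n=3$ and equality holds, then $\Gamma$ is the section of $2^{-1/2}D_4$ orthogonal
to a dual vector of squared length $4d\in\{2,4\}$. Hence $\Gamma$ is face-centred
cubic with $d=1/2$, or it is $\Z^3$. In both cases the deepest holes form a single
class modulo $\Gamma$.

Take a Korkine--Zolotarev basis of $L$, with squared Gram--Schmidt lengths
$A_1,\ldots,A_4$. Their product is one, and $1\le A_1\le\sqrt2$ by
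\eqref{eq:Hermite}. The projected block $L_{ij}$ formed by the basis vectors
$i,\ldots,j$ has minimum $A_i$ and determinant $A_i\cdots A_j$. For any partition into
consecutive blocks, $\mu(L)^2$ is at most the sum of their squared covering radii, and
$\mu(L_{ii})^2=A_i/4$. If $A_i\ge A_{i+1}$, rescaling \eqref{eq:hole} gives
\[
 \mu(L_{i,i+1})^2\le A_i-\frac{A_i^2}{2A_{i+1}}\le\frac{A_{i+1}}2.
\]

Suppose first that $A_4<1$. Then $\mu(L_{34})^2<1/2$: use the last bound if
$A_3\ge1$, and the bound $(A_3+A_4)/4$ otherwise. If also $A_2<1$, then
$\mu(L_{12})^2<1/2$, so $\mu(L)<1$. If $A_2\ge1$, then \eqref{eq:hole} gives
$\mu(L_{24})^2\le1-A_1/4$. Equality would require $A_1=2$ or $A_4=1$, so again
$\mu(L)<1$. Both conclusions contradict $\dist(x,L)\ge1$.

Hence $A_4\ge1$. The translates of $\Gamma=L_{13}$ in $L$ are spaced $2h=\sqrt{A_4}$
apart, and $\mu(\Gamma)^2\le1-h^2$ by \eqref{eq:hole}. So equality holds here, and $x$
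lies midway between two layers, over a deepest hole of each. As these holes form a
single class, $2x\in L$. The union $L\cup(L+x)$ is then a lattice, and
\eqref{eq:Hermite} identifies it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extreme} for large $\alpha$]
Rescale and translate $X$ so that $X=L'\cup(L'+x')$ with $\covol(L')=1$. Put
$M=2^{-1/2}D_4$ and $\tau=\pi\sqrt2\alpha$. Our assumption becomes
\[
 \sum_{v\in X}e^{-\tau|v|^2}\le\sum_{v\in M}e^{-\tau|v|^2}=1+O(e^{-\tau}).
\]
Thus $|v|^2\ge1-o(1)$ on $X\setminus\{0\}$. By Mahler's theorem and
Lemma~\ref{lem:Woods}, after a rotation $(L',x')$ converges to a pair $(L,x)$ with
$L\cup(L+x)=M$. Let $\eta$ be the indicator function of $L+x$. Then
\[
 X=\{T(v+\eta(v)y):v\in M\},\qquad \det T=1,\quad T\to I,\quad y\to0.
\]
The matrix $H=\log(T^{\mathsf T}T)$ has trace zero, and $\eps=\|H\|+|y|$ is nonzero.
The squared length of $v\in M$ changes by
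\[
 \delta(v)=\ell(v)+O(\eps^2|v|^2),\qquad
 \ell(v)=v^{\mathsf T}Hv+2\eta(v)\,v\cdot y.
\]
The function $\ell$ sums to zero on every shell of $M$, since $\eta$ is even and
$\sum vv^{\mathsf T}$ over a shell is a scalar matrix.

Call a minimal vector $v$ of $M$ odd if $\eta(v)=1$. Odd minimal vectors exist, because
the minimal vectors generate $M$. A minimal vector which is not odd, and is not
orthogonal to all odd ones, is a difference of two odd ones. As the root system is
irreducible, the odd minimal vectors span $\R^4$. Now if $\ell$ vanished on the first
shell, so would its even and odd parts. This would give $H=0$, since $D_4$ is perfect,
and $y=0$. By homogeneity and the vanishing of the shell sum, some minimal vector
therefore has $\ell(v)\le-c\eps$.

The function $\phi(t)=e^{-t}-1+t$ is nonnegative, and $\phi(t)\ge t^2/2$ for $t\le0$.
Hence
\begin{align*}
 \sum_{v\in X}e^{-\tau|v|^2}-\sum_{v\in M}e^{-\tau|v|^2}
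 &=\sum_{v\in M}e^{-\tau|v|^2}\bigl(\phi(\tau\delta(v))-\tau\delta(v)\bigr)\\
 &\ge\eps^2e^{-\tau}(c\tau^2-C\tau).
\end{align*}
This is eventually positive, a contradiction.
\end{proof}

\section{Epstein zeta functions and Gaussian mixtures}\label{sec:mixtures}
In this section, we deduce Theorem~\ref{thm:Epstein} from a statement about general
superpositions of Gaussians.

\begin{corollary}[Gaussian mixtures]\label{cor:mix}
Let $f(r)=\int e^{-\pi\alpha r}\dd\nu(\alpha)$, where $\nu$ is a nonzero positive
Borel measure on $(0,\infty)$. Define $E_f(X)$ as $E(X,s)$, with $f(|x-y|^2)$ in place
of $|x-y|^{-2s}$, and assume that $E_f(\D)<\infty$. If $X$ is as in
Theorem~\ref{thm:main}, then $E_f(X)\ge E_f(\D)$, and equality has the same
consequences as in that theorem.
\end{corollary}
\begin{proof}
Choose radii $R_k\to\infty$ along which the lower limit defining $E_f(X)$ is attained.
Let $\Theta'(\alpha)\ge\Theta(\alpha,X)$ be the Gaussian lower limit along these radii.
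Tonelli's theorem, Fatou's lemma and Theorem~\ref{thm:main} give
\[
 E_f(X)\ge\int(\Theta'(\alpha)-1)\dd\nu(\alpha)
 \ge\int(\Theta(\alpha,\D)-1)\dd\nu(\alpha)=E_f(\D).
\]
If the two ends are equal, then \eqref{eq:main} is an equality for some $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Epstein}]
Apply Corollary~\ref{cor:mix} with
$\dd\nu=\pi^s\alpha^{s-1}\dd\alpha/\Gamma(s)$, for which $f(r)=r^{-s}$.
\end{proof}

\appendix
\section{Proof of the scalar inequalities}\label{app}
\begin{proof}[Proof of Lemma~\ref{lem:scalar}]
Put $q=e^{-\pi\sqrt2\alpha}$, so that $q<0.0118$. The $n$th shell of $D_4$ has
$24\sigma(n)$ vectors, where $\sigma(n)\le n^2$ is the sum of the odd divisors of
$n$~\cite{CS}. Therefore
\[
 \frac{\Theta(\alpha,\D)-1}{24q}\le1+q+4q^2+\frac{16q^3}{1-2q}<1+1.05\,q<1.0124.
\]
Divide $28.57\sum_iw_ie^{-4.6625\alpha/\sqrt{r_i}}$ by $24q$, and round all
coefficients and exponents down. This gives the following convex minorants $F$.
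\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|l}
(r_1,r_2)&(w_1,w_2)&\qquad\qquad F(\alpha)\\ \hline
(\frac9{16},\frac98)&(\frac29,\frac79)&0.2645\,e^{-1.774\alpha}+0.9258\,e^{0.047\alpha}\\
(\frac89,\frac{16}9)&(\frac78,\frac18)&1.0416\,e^{-0.5025\alpha}+0.1488\,e^{0.946\alpha}\\
(\frac58,\frac54)&(\frac25,\frac35)&0.476\,e^{-1.455\alpha}+0.714\,e^{0.272\alpha}\\
(\frac45,\frac85)&(\frac34,\frac14)&0.8928\,e^{-0.77\alpha}+0.2976\,e^{0.756\alpha}
\end{array}
\]
It suffices to show that $F(\alpha)\ge1+1.05q$ for $\alpha\ge1$.

In the last three rows, $F(1)$ exceeds $1.013$, $1.048$ and $1.047$, and $F'(1)$
exceeds $0.04$, $0.09$ and $0.15$, respectively. By convexity, $F>1.0124$ on
$[1,\infty)$.

In the first row, $F(1.1)>1.0124$ and $F'(1.1)<-0.02$, which settles
$1\le\alpha\le1.1$. For $\alpha\ge1.1$ we have $1+1.05q<1.008$. Since $F(1.3)>1.01$
and $|F'(1.3)|<0.001$, the tangent line at $1.3$ gives $F>1.009$ on $[1.1,2]$.
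For $\alpha\ge2$, the second term of $F$ alone exceeds $1.01$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AS} M.~Abramowitz and I.~A.~Stegun, \emph{Handbook of Mathematical
Functions}, National Bureau of Standards, 1964.
\bibitem{AK} A.~Andreanov and Y.~Kallus, \emph{Locally optimal 2-periodic sphere
packings}, arXiv:1704.08156.
\bibitem{Bet} L.~B\'etermin, \emph{Effect of periodic arrays of defects on lattice
energy minimizers}, arXiv:2008.00676.
\bibitem{BP} L.~B\'etermin and M.~Petrache, \emph{Dimension reduction techniques for
the minimization of theta functions on lattices}, J. Math. Phys. 58 (2017), 071902.
\bibitem{CdCI} H.~Cohn and M.~de Courcy-Ireland, \emph{The Gaussian core model in high
dimensions}, Duke Math. J. 167 (2018), 2417--2455; arXiv:1603.09684.
\bibitem{CK} H.~Cohn and A.~Kumar, \emph{Universally optimal distribution of points on
spheres}, J. Amer. Math. Soc. 20 (2007), 99--148.
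\bibitem{CKsoft} H.~Cohn and A.~Kumar, \emph{Counterintuitive ground states in
soft-core models}, Phys. Rev. E 78 (2008), 061113.
\bibitem{CKMRV} H.~Cohn, A.~Kumar, S.~D.~Miller, D.~Radchenko and M.~Viazovska,
\emph{Universal optimality of the $E_8$ and Leech lattices and interpolation
formulas}, Ann. of Math. 196 (2022), 983--1082.
\bibitem{CKS} H.~Cohn, A.~Kumar and A.~Sch\"urmann, \emph{Ground states and formal
duality relations in the Gaussian core model}, Phys. Rev. E 80 (2009), 061116.
\bibitem{CM} H.~Cohn and S.~D.~Miller, \emph{Some properties of optimal functions for
sphere packing in dimensions 8 and 24}, arXiv:1603.04759.
\bibitem{CS} J.~H.~Conway and N.~J.~A.~Sloane, \emph{Sphere Packings, Lattices and
Groups}, third edition, Springer, 1999.
\bibitem{CoS} R.~Coulangeon and A.~Sch\"urmann, \emph{Local energy optimality of
periodic sets}, arXiv:1802.02072.
\bibitem{Dol} N.~Dolbilin, \emph{Delone sets: local identity and global symmetry},
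arXiv:1608.06842.
\bibitem{LW} S.~Luo and J.~Wei, \emph{On minima of theta and Epstein zeta functions in
dimension four}, arXiv:2609.37615.
\bibitem{LT} J.~M.~Luttinger and L.~Tisza, \emph{Theory of dipole interaction in
crystals}, Phys. Rev. 70 (1946), 954--964.
\bibitem{OAI} OpenAI, \emph{Universal optimality of the triangular lattice}, preprint,
September 2026, \texttt{github.com/openai/math}.
\bibitem{SS} P.~Sarnak and A.~Str\"ombergsson, \emph{Minima of Epstein's zeta function
and heights of flat tori}, Invent. Math. 165 (2006), 115--151.
\bibitem{TS} S.~Torquato and F.~H.~Stillinger, \emph{New duality relations for
classical ground states}, Phys. Rev. Lett. 100 (2008), 020602.
\bibitem{vdW} B.~L.~van der Waerden, \emph{Die Reduktionstheorie der positiven
quadratischen Formen}, Acta Math. 96 (1956), 265--309.
\bibitem{Woods} A.~C.~Woods, \emph{The densest double lattice packing of
four-spheres}, Mathematika 12 (1965), 138--142.
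\end{thebibliography}
\end{document}
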